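\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\Fp{\mathbb F_p}
\newcommand\cF{\mathcal F}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fp{\mathfrak p}
\newcommand\Nm{\mathrm N}
\newcommand\disc{\operatorname{disc}}

\title{Mapping Incidences to Small Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vu, Wood and Wood proved that the algebraic incidences of a finite set in
characteristic zero can be reproduced in some prime field $\Fp$, and asked
how large $p$ must be. For $n$ elements subject to bounded relations of
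degree $d$, we show that the suitable primes have density at least $d^{-n}$,
and that the first one is at most $d^{(1/(1-\beta)+o(1))n}$, where
$\Re s>\beta$ is a zero-free half-plane for Dedekind zeta functions. Recent
work allows $\beta=7/8$. The extended Riemann hypothesis gives
$d^{(2+o(1))n}$, and we prove unconditionally that the exponent $2$ cannot be
lowered.

As an application, the size of the finite field needed to represent an
$n$-element complex matroid is $\exp(\Theta(n^2\log n))$ in the worst case.
\end{abstract}

\section{Introduction}

A combinatorial question about finitely many complex numbers can often be
moved to a prime field. The tool for this is a theorem of Vu, Wood and Wood
\cite[Theorem~1.1]{VWW}. Let $S$ be a finite subset of a characteristic zero
integral domain, and let $L$ be a finite set of non-zero elements of $\Z[S]$.
Call a prime $p$ \emph{good} if some ring homomorphism $\phi_p:\Z[S]\to\Fp$
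has $0\notin\phi_p(L)$. Their theorem says that a positive proportion of all
primes are good. It does not bound this proportion or the first good prime,
and they ask for an effective version \cite[Remark~7.2]{VWW}. The aim of this
paper is to prove one, and to show that its exponents are the right ones.

Any such bound must depend on the relations that $S$ satisfies, as
$S=\{1/N!\}$ shows. The \emph{norm} $\|f\|$ of a polynomial is the sum of the
absolute values of its coefficients. Write $S=\{s_1,\dots,s_n\}$, with $n\ge1$
and repetitions allowed, and let $I(S)\subset\Z[x_1,\dots,x_n]$ be the ideal
of polynomials vanishing at $(s_1,\dots,s_n)$. For integers $d,H\ge2$, we say
that $S$ has \emph{type} $(d,H)$ if $I(S)$ is a minimal prime over an ideal
generated by polynomials of degree at most $d$ and norm at most $H$. This
holds in particular if such polynomials generate $I(S)$, so every $S$ has a
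type.

Throughout, $\beta\in[1/2,1)$ is a number such that
\begin{equation}\label{beta}
\zeta_K(s)\ne0\quad\text{for $\Re s>\beta$ and every number field $K$.}
\end{equation}
In recent preprints building on \cite{OAI}, Cureton and Thorner \cite{CT}
obtain \eqref{beta} with $\beta=31/32$, and Liu \cite[Theorem~17.1]{Liu}
obtains it with a value slightly below $7/8$. The extended Riemann hypothesis
(ERH) is the case $\beta=1/2$. A proof of ERH is announced in \cite{ERH}; we
have not verified it, and we name ERH as a hypothesis wherever it is used.
Implied constants are absolute unless subscripts indicate otherwise.

\begin{theorem}\label{main}
Let $S=\{s_1,\dots,s_n\}$ be a subset of type $(d,H)$ of a characteristic
zero integral domain, and let $L$ be a finite set of non-zero elements of
$\Z[S]$. Write the product of the elements of $L$ as $g(s_1,\dots,s_n)$,
where $g$ is an integer polynomial of degree at most $t$ and $t\ge1$. Put
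\[
\Delta:=n^2d^{\,n+1}\log(d^nHt).
\]
\begin{enumerate}
\item[(i)] The good primes have lower relative density at least $d^{-n}$.
\item[(ii)] There is an absolute constant $C$ such that $(X/2,X]$ contains at
least $X/(8d^n\log X)$ good primes whenever
\[
X\ge(C\Delta)^{1/(1-\beta)}+C\bigl(t\Delta+d^n\log\|g\|\bigr).
\]
\end{enumerate}
\end{theorem}

The density in (i) is attained for every $n$ and $d$
(Remark~\ref{densitysharp}). To see the strength of (ii), let $P(n)$ be the
least number such that any $n$ complex numbers have a copy, in some $\Fp$ with
$p\le P(n)$, that satisfies exactly the same relations of degree at most $2$
and norm at most $12$. We will prove that
\[
4^n<P(n)\ll n^6\,4^n,
\]
the lower bound unconditionally and the upper bound under ERH. With
$\beta=7/8$ the upper bound is $O(n^{24}2^{8n})$. For relations of degree
$d=3$ or $4$, the answer under ERH is again $d^{2n}$ up to a power of $n$. For
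$d\ge5$ we do not determine the base of the exponential; under ERH it lies
between $(\frac14-o(1))d^2$ and $d^2$. Neither part (i) nor any of our lower
bounds uses \eqref{beta}.

The closest earlier work comes from complexity theory. Koiran \cite{Koi}
showed under ERH that a polynomial system with a complex solution has
solutions modulo many primes of singly exponential size. Rojas \cite{Roj} made
this explicit, and Kuperberg \cite{Kup} applied it to knots. Baldwin and Sivek
\cite{BS}, using \cite{FSW}, showed that \eqref{beta} suffices for finding
such a prime. We follow Koiran's plan of applying the prime ideal theorem to
the field generated by one algebraic solution. The earlier arguments control
that field through the discriminant of a polynomial in one variable. Their
bound for its logarithm is at least of order $d^{2n}$, which leads to a bound
for $p$ of order at least $d^{4n}$ even under ERH. The new points here are a
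bound of essentially $d^n$ for the logarithm of the field discriminant, with
no smoothness or dimension hypothesis (Lemma~\ref{field}), and the matching
lower bounds. The converse problem of lifting small subsets of $\Fp$ to $\C$
was treated by Grosu \cite{Gro}.

The applications come first. Section~\ref{s:freiman} gives a Freiman-type
statement in which the bound does not depend on $S$, and
Section~\ref{s:lower} gives the lower bounds. Section~\ref{s:matroid} treats
matroids. Section~\ref{s:density} supplies the required estimate for prime
ideals, and Theorem~\ref{main} is proved in Section~\ref{s:proof}.

\section{A Freiman-type result with a small prime}\label{s:freiman}

In applications one usually needs to preserve only a specified list of
relations. It is then enough to control the degrees and norms in that list.

\begin{corollary}\label{systems}
Let $\cF\subset\Z[x_1,\dots,x_n]$ consist of polynomials of degree at most $d$
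and norm at most $H$, and let $g\in\Z[x_1,\dots,x_n]$ have degree at most $t$.
Suppose that the system $f=0$ $(f\in\cF)$, $g\ne0$ has a solution in a
characteristic zero integral domain. Then both conclusions of
Theorem~\ref{main} hold for the primes $p$ such that it has a solution in
$\Fp$.
\end{corollary}

\begin{proof}
The ideal of the given solution contains a prime $I$ that is minimal over
$(\cF)$. We have $I\cap\Z=0$ and $g\notin I$. Apply Theorem~\ref{main} to the
images of the variables in $\Z[x_1,\dots,x_n]/I$, with $L=\{g+I\}$.
\end{proof}

Following Grosu \cite{Gro}, call an integer polynomial \emph{$(k,d)$-bounded}
if it has norm at most $k$ and degree at most $d$, where $k,d\ge2$. A
\emph{$(k,d)$-copy} of $(s_1,\dots,s_n)$ in $\Fp$ is a point of $\Fp^n$ at
which exactly the same $(k,d)$-bounded polynomials vanish. For example, a
$(4,2)$-copy of $S$ preserves $|S|$, $|S+S|$, $|SS|$ and all incidences
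$y=mx+b$. Let $P_{k,d}(n)$ be the least number such that every $n$-tuple in a
characteristic zero integral domain has a $(k,d)$-copy in $\Fp$ for some
$p\le P_{k,d}(n)$. Thus $P(n)=P_{12,2}(n)$.

\begin{theorem}\label{freiman}
We have $P_{k,d}(n)\ll_{k,d,\beta}(n^3d^n)^{1/(1-\beta)}$. In particular, ERH
implies $P_{k,d}(n)\ll_{k,d}n^6d^{2n}$.
\end{theorem}

\begin{proof}
There are at most $M:=(2(n+1)^d+1)^k$ polynomials that are $(k,d)$-bounded.
Let $\cF$ consist of those that vanish at the given tuple, and let $g$ be the
product of the others. Apply Corollary~\ref{systems} with $H=k$, $t=dM$ and
$\|g\|\le k^M$. Since $M$ is polynomial in $n$, we have
$\Delta\ll_{k,d}n^3d^n$ and $t\Delta+d^n\log\|g\|\ll_{k,d}d^{2n}$.
\end{proof}

\section{Sets that require a large prime}\label{s:lower}

A tower of $d$th roots ending in a primitive $d^n$th root of unity forces
$p>d^n$. To double the exponent, we replace roots of unity by isogenies of an
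elliptic curve with complex multiplication. The underlying phenomenon is that
class fields of imaginary quadratic fields have no small split primes. Fiori
\cite{Fio} used it to give lower bounds in the Chebotarev density theorem. Our
task is to generate such a field without wasting any variables.

\begin{theorem}\label{lower}
For all $n\ge1$ we have $P_{12,2}(n)>4^n$. If $n\ge3$ and $k$ is large enough
in terms of $d$, then
\begin{enumerate}
\item[(i)] $P_{k,d}(n)\gg d^{2n}$ for $d=3$ and $d=4$, and
\item[(ii)] $P_{k,d}(n)>\ell^{2n-4}$ for every prime $\ell\equiv3\pmod4$ with
$\ell\le d/2$.
\end{enumerate}
\end{theorem}

In (ii) one can take $\ell=(\frac12-o(1))d$ as $d\to\infty$, by the prime
number theorem for progressions.

Call a chain $E_0\to E_1\to\dots\to E_m$ of isogenies of prime degree $\ell$
\emph{non-backtracking} if the kernel of each differs from the kernel of the
dual of the preceding one. In characteristic other than $\ell$, the composite
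of such a chain has cyclic kernel. The next lemma is a form of the descent in
isogeny graphs studied by Kohel \cite{Koh}.

\begin{lemma}\label{cm}
Let $(\theta,j_0)$ be $(i,1728)$ or $(e^{2\pi i/3},0)$. Let $p$ be a prime
that splits in $\Z[\theta]$, and let $\ell$ be one that does not. Let
$E_0\to\dots\to E_m$, with $m\ge1$, be a non-backtracking chain of
$\ell$-isogenies over $\overline{\mathbb F}_p$ such that $j(E_0)=j_0$ and
$j(E_m)\in\Fp$. Then $p=|u+\ell^{m-1}v\theta|^2$ for some integers $u,v$ with
$v\ne0$.
\end{lemma}

\begin{proof}
Since $p$ splits, $E_0$ is ordinary with endomorphism ring $\Z[\theta]$. Let
$\psi$ be the composite isogeny, and let $Q$, of order $\ell^m$, generate its
kernel. The curve $E_m$ has a model over $\Fp$, and hence an endomorphism
$\pi'$ of degree $p$. The element $\pi:=\psi^{-1}\pi'\psi$ of $\Q(\theta)$ is
integral of norm $p$, so it lies in $\Z[\theta]$. From $\psi\pi=\pi'\psi$ we
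get $\pi Q=cQ$ for some $c\in\Z$.

The annihilator of $Q$ in $\Z[\theta]$ contains $\ell^m$ but not $\ell^{m-1}$.
The ideals containing $\ell^m$ form a chain, because only one prime lies above
$\ell$. So the annihilator is contained in $\ell^{m-1}\Z[\theta]$, and
$\pi\in\Z+\ell^{m-1}\Z[\theta]$. Finally $\pi\notin\Z$, since $p$ is not a
square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
In each case we give $(k,d)$-bounded equations and inequations in $n$ unknowns
that are solvable in $\C$, and we show that a solution in $\Fp$ forces $p$ to
be large. The first three systems are solved in $\C$ by extracting roots
successively.

\medskip\noindent\emph{Degree $2$.} We use the arithmetic-geometric mean,
whose connection with $2$-isogenies is classical. The unknowns are
$a_1,\dots,a_n$. Put $a_0:=1$ and $b_r:=2a_{r+1}-a_r$, and impose
\begin{equation}\label{agm}
2a_1^2-2a_1+1=0,\qquad b_{r+1}^2=a_rb_r\quad(0\le r\le n-2).
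\end{equation}
These equations are $(12,2)$-bounded. Take a solution in $\Fp$. The first
equation shows that $p$ is odd and $b_0^2=-1$, so $p\equiv1\pmod4$. Choose
$b_n\in\overline{\mathbb F}_p$ with $b_n^2=a_{n-1}b_{n-1}$. Since
$a_{r+1}^2-b_{r+1}^2=(a_r-b_r)^2/4$, induction gives
$a_rb_r(a_r^2-b_r^2)\ne0$. Thus
\[
E_r:\ y^2=x(x+a_r^2)(x+b_r^2)\qquad(0\le r\le n)
\]
are elliptic curves over $\Fp$, and $j(E_0)=1728$. By
\cite[Example~III.4.5]{Sil}, the quotient of $E_r$ by $(0,0)$ is
\[
Y^2=X\bigl(X-(a_r+b_r)^2\bigr)\bigl(X-(a_r-b_r)^2\bigr),
\]
and the point with $X=0$ generates the kernel of the dual isogeny. For $r<n$,
the substitution $X=4x+(a_r+b_r)^2$, $Y=8y$ turns this curve into $E_{r+1}$
and that point into $(-a_{r+1}^2,0)\ne(0,0)$. Including the quotient of $E_n$,
we obtain a non-backtracking chain of length $n+1$ over $\Fp$. By
Lemma~\ref{cm}, $p=u^2+4^nv^2$ with $v\ne0$, and so $p>4^n$.

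\medskip\noindent\emph{Degree $4$.} The unknowns are
$\alpha_1,\dots,\alpha_n$. Put $\alpha_0:=1$ and
$\gamma_r:=2\alpha_{r+1}-\alpha_r$, and impose
\[
2\ne0,\qquad\gamma_0^4=-1,\qquad
2\gamma_{r+1}^4=\alpha_r\gamma_r(\alpha_r^2+\gamma_r^2)\quad(0\le r\le n-2).
\]
Then $a_{2r}=\alpha_r^2$ and $a_{2r+1}=(\alpha_r^2+\gamma_r^2)/2$ solve
\eqref{agm} in $2n$ unknowns, with $b_{2r}=\gamma_r^2$ and
$b_{2r+1}=\alpha_r\gamma_r$. Hence $p>4^{2n}$.

\medskip\noindent\emph{Degree $3$.} We use the cubic mean of Borwein and
Borwein \cite{BB}; the isogeny formulas below also appear in \cite{CDV}. The
unknowns are $z,a_1,\dots,a_{n-1}$. Put $a_0:=0$ and
$b_r:=(3a_{r+1}-a_r)/2$, and impose, after clearing denominators,
\[
6\ne0,\quad z^2+z+1=0,\quad b_0=1,\quad
3b_{r+1}^3=b_r(a_r^2+a_rb_r+b_r^2)\quad(0\le r\le n-3).
\]
A solution in $\Fp$ forces $p\equiv1\pmod3$. Since
$a_{r+1}^3-b_{r+1}^3=(a_r-b_r)^3/27$, induction gives
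$b_r(a_r^3-b_r^3)\ne0$. So $E_r:y^2+3a_rxy+b_r^3y=x^3$ is an elliptic curve
for $0\le r\le n-2$, on which $(0,0)$ has order $3$, and $j(E_0)=0$. Write
$a,b$ for $a_r,b_r$, where $r\le n-3$. V\'elu's formulas give the quotient by
this point as
\[
Y^2+3aXY+b^3Y=X^3-15ab^3X-27a^3b^3-7b^6,\qquad X=\frac{x^3+3ab^3x+b^6}{x^2}.
\]
Moving the point $(3b(a+b),4b^3)$ to the origin, making its tangent horizontal
and rescaling by $3$ gives $E_{r+1}$. The points of order $3$ on $E_r$ outside
the kernel satisfy $x^3+3a^2x^2+3ab^3x+b^6=0$, so the kernel of the dual has
$X=-3a^2$. This differs from $3b(a+b)$, as $a^2+ab+b^2\ne0$. The chain is
therefore non-backtracking, and Lemma~\ref{cm} gives $p\ge\frac34\,9^{n-3}$.

\medskip\noindent\emph{Degree $d\ge2\ell$.} The modular polynomial $\Phi_\ell$
has total degree $2\ell$. The unknowns are $z,j_1,\dots,j_{n-1}$. Put
$j_0:=1728$, and impose
\[
2\ell\ne0,\quad z^2+1=0,\quad\Phi_\ell(j_r,j_{r+1})=0\ \ (0\le r\le n-2),
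\quad j_{r+2}\ne j_r\ \ (0\le r\le n-3).
\]
A complex solution is $z=i$, $j_r=j(\ell^ri)$. A solution in $\Fp$ has
$p\equiv1\pmod4$ and gives a chain of $n-1$ isogenies of degree $\ell$, which
is non-backtracking because $j_{r+2}\ne j_r$. Lemma~\ref{cm} gives
$p>\ell^{2n-4}$.
\end{proof}

\begin{remark}\label{densitysharp}
The system \eqref{agm} has finitely many complex solutions, so each is a set
of type $(2,12)$. All of its good primes exceed $4^n$, even for $L=\{1\}$.
Thus the exponent of $\Delta$ in Theorem~\ref{main}(ii) cannot be less than
$2$.

For part (i), take distinct primes $q_1,\dots,q_n\equiv1\pmod d$, and let
$s_r$ be an algebraic integer generating the subfield of degree $d$ of the
$q_r$th cyclotomic field. Then $S$ has type $(d,H)$ for some $H$, and $\Q(S)$
is Galois of degree $d^n$. With finitely many exceptions the good primes are
those that split completely, and these have density exactly $d^{-n}$.
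\end{remark}

\section{A representation result for matroids}\label{s:matroid}

Let $p(n)$ be the least number such that every $n$-element matroid
representable in characteristic zero is representable over a prime field of
order at most $p(n)$. Define $q(n)\le p(n)$ in the same way, allowing all
finite fields. These numbers are finite by a theorem of Rado, and the
effective version of Bell, Funk, Kim and Mayhew \cite[Theorem~3]{BFKM} gives
$\log_2\log_2\log_2q(n)\le n^3$. We find the order of both $\log q(n)$ and
$\log p(n)$.

\begin{theorem}\label{matroid}
There is an absolute constant $c>0$ such that, as $n\to\infty$,
\[
c\,n^2\log n\le\log q(n)\le\log p(n)\le
\Bigl(\frac1{4(1-\beta)}+o(1)\Bigr)n^2\log n.
\]
\end{theorem}

The lower bound uses the nearly complete graphs of Alon, Moitra and Sudakov.
We need only the following weak form of their result, obtained by keeping the
edges between two random disjoint sets of $N$ vertices.

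\begin{theorem}[\cite{AMS}]\label{ams}
For all large $N$ there is a bipartite graph, with $N$ vertices on each side
and at least $N^2/2$ edges, whose edges can be partitioned into at most
$N^{5/4}$ induced matchings.
\end{theorem}

We also need to compute a very high power with few numbers. A \emph{product
relation} in a list of non-zero field elements is a set of positions whose
entries have product $1$. The use of Hadamard matrices below is in the spirit
of Alon and Vu \cite{AV}.

\begin{lemma}\label{power}
Let $b\ge1$, $W:=2^{b2^{b-1}}$ and $z\in\C^\times$. The list $(z,z^W)$ can be
extended by $2^{b+3}$ non-zero complex numbers so that any list
$(w,w',\dots)$ of non-zero elements of a field with the same product relations
has $w'=w^W$.
\end{lemma}

\begin{proof}
Let $B_1,B_2,B_3$ be the $b$th Kronecker powers of
\[
\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
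\begin{pmatrix}1&0\\1&-1\end{pmatrix}.
\]
Their entries lie in $\{0,\pm1\}$, and
$B_3B_2B_1=\operatorname{diag}(1,2)^{\otimes b}$ has diagonal entries
$D_1,\dots,D_{2^b}$ with product $W$. Write $u^B$ for the vector with $i$th
coordinate $\prod_lu_l^{B_{il}}$. Define $u\in(\C^\times)^{2^b}$ by $u_1=z$
and $u_{i+1}=u_i^{D_i}$, and put
\[
v=u^{B_1},\qquad v'=v^{B_2},\qquad v''=(v')^{B_3}.
\]
These three equations imply $v''_i=u_i^{D_i}$. Append the coordinates of
$u,v,v',v''$ and their inverses to the list. Product relations then identify
the inverses and express the three displayed equations. They also express
that $v''_i=u_{i+1}$ for $i<2^b$, and that the first two entries of the list
equal $u_1$ and $v''_{2^b}$. In any field, these relations force $w'=w^W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matroid}]
Fix a basis of a matroid of rank $r$. Every representation can be put in the
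form $[I\,|\,A]$, and the matroid is specified by which square minors of $A$
vanish. There are $r(n-r)\le n^2/4$ unknown entries and at most $2^n$ minors,
each of degree at most $n$ and norm at most $n!$. Corollary~\ref{systems},
with $g$ the product of the non-vanishing minors, gives the upper bound.

For the lower bound, take the graph of Theorem~\ref{ams} and call its two
sides rows and columns. Choose $s=2^{b+3}$ with $N^{1/5}/2<s\le N^{1/5}$.
Color the rows with $\lceil\sqrt N\rceil$ colors, each used at most
$\lceil\sqrt N\rceil$ times, and do the same for the columns. Call a matching
\emph{rainbow} if its rows have distinct colors and so do its columns. By
greedy choice, a matching with at least $2s\lceil\sqrt N\rceil$ edges contains
a rainbow matching of size $s$. Removing these repeatedly from the given
matchings leaves $O(N^{5/4}s\sqrt N)=o(N^2)$ edges. So there are disjoint
rainbow induced matchings $M_1,\dots,M_T$ of size $s$, where
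$T:=\lfloor N^2/(4s)\rfloor$.

Add two disjoint copies of $K_{N,N}$, giving each copy one new row color and
one new column color. Choose distinct edges $e_0,\dots,e_T$ alternately from
the two copies. Each $M_j^+:=M_j\cup\{e_{j-1},e_j\}$ is then a rainbow induced
matching. We now fill in a complex matrix. Let $\zeta$ be a primitive $W^T$th
root of unity, and put $\zeta^{W^j}$ in position $e_j$. On $M_j$ put the $s$
numbers given by Lemma~\ref{power} for $z=\zeta^{W^{j-1}}$. Then adjoin
\begin{itemize}
\item for each row color $\alpha$, a column $\alpha$ with a $1$ in every row
of that color;
\item for each column color $\gamma$ and row color $\alpha$, a row
$(\gamma,\alpha)$ with a $1$ in column $\alpha$ and in every column of color
$\gamma$;
\item one row with a $1$ in every column, old or new.
\end{itemize}
All other entries are zero. Call this matrix $A$. For large $N$, the matroid
of $[I\,|\,A]$ has at most $8N$ elements.

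Suppose that $[I\,|\,A']$ represents this matroid over a finite field $F$.
Then $A'$ has the same vanishing minors as $A$, and in particular the same
zero entries. Scale its columns so that the last row consists of ones. The
$2\times2$ minors involving that row show that the non-zero entries of each
row $(\gamma,\alpha)$ are equal, and we scale them to $1$. Finally, scale each
row of color $\alpha$ so that its entry in column $\alpha$ is $1$. Now $A'$
agrees with $A$ in all the adjoined rows and columns.

Let $(r_1,c_1),\dots,(r_l,c_l)$ be distinct edges of one $M_j^+$. Let
$\alpha_i$ and $\gamma_i$ be the colors of $r_i$ and $c_i$, with indices taken
modulo $l$. Consider the submatrix with rows $r_i$ and
$(\gamma_i,\alpha_{i+1})$ and with columns $c_i$ and $\alpha_i$. Because the
matching is induced and rainbow, its non-zero entries form a single cycle of
length $4l$. Its determinant is $\pm(\prod_iA_{r_ic_i}-1)$, and likewise for
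$A'$. Hence $A$ and $A'$ have the same product relations on $M_j^+$.

Let $w_j$ be the entry of $A'$ at $e_j$. By Lemma~\ref{power},
$w_j=w_{j-1}^W$, and the case $l=1$ gives $w_T=1\ne w_{T-1}$. So the order of
$w_0$ is a power of $2$ exceeding $W^{T-1}$, and
\[
\log_2|F|>(T-1)\,b\,2^{b-1}\gg N^2\log N.
\]
Take $N=\lfloor n/8\rfloor$, and add loops to reach exactly $n$ elements.
\end{proof}

\section{The prime ideal theorem}\label{s:density}

The proof in \cite{VWW} uses primes modulo which an auxiliary polynomial
splits completely. A map to $\Fp$ needs only one prime ideal of norm $p$, so
there is no need to pass to a Galois closure. The following estimate is a
smoothed version of those in \cite{LO,FSW}. We include the standard proof.

\begin{proposition}\label{primes}
Let $K$ be a number field of degree $m$, let $E:=m+\log|\disc K|$, and let
$\fb$ be a non-zero integral ideal. Let $\mathcal P$ be the set of rational
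primes that are norms of prime ideals not dividing $\fb$. Then $\mathcal P$
has lower relative density at least $1/m$. Moreover, for an absolute constant
$C_0$,
\[
|\mathcal P\cap(X/2,X]|\ge\frac X{8m\log X}\qquad\text{whenever}\quad
X\ge(C_0E)^{1/(1-\beta)}+C_0\log\Nm\fb.
\]
\end{proposition}

\begin{proof}
By Landau's prime ideal theorem, there are $(1+o(1))X/\log X$ prime ideals
whose norm is a prime at most $X$. At most $m$ of them have the same norm,
which proves the first claim.

Fix a smooth $w:\mathbb R\to[0,1]$ supported in $(1/2,1)$ with $\int w=1/4$.
Its Mellin transform $\widetilde w(s)$ is entire, and is $O((1+|s|)^{-3})$ for
$-1/2\le\Re s\le2$. The function $\zeta_K$ has $O(E\log(|y|+2))$ non-trivial
zeros $\rho$ with $|\Im\rho-y|\le1$, and
$(\zeta_K'/\zeta_K)(-\frac12+iy)\ll E\log(|y|+2)$; see
\cite[Sections~5 and~6]{LO}. Its order of vanishing at $0$ is less than $m$.
Mellin inversion and a shift of contour to $\Re s=-1/2$ therefore give
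\[
\sum_{\fp}\sum_{j\ge1}w\Bigl(\frac{\Nm\fp^j}X\Bigr)\log\Nm\fp
=\frac X4-\sum_\rho\widetilde w(\rho)X^\rho+O(E)=\frac X4+O(EX^\beta).
\]
Each $\fp$ contributes for at most one $j$. The terms in which $\Nm\fp^j$ is
not prime come from rational primes $p\le\sqrt X$, and they total at most
$m\sum_{p\le\sqrt X}\log p\ll EX^\beta$. The terms with $\fp\mid\fb$ total at
most $\log\Nm\fb$. For large $C_0$ the remaining terms total at least $X/8$,
and each $p\in\mathcal P\cap(X/2,X]$ accounts for at most $m\log X$ of this.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Let $a=(a_1,\dots,a_n)$ have algebraic coordinates. Put $K=\Q(a)$ and
$m=[K:\Q]$, and let $\fa$ be the fractional ideal generated by
$1,a_1,\dots,a_n$. We use the unnormalized height
\[
h(a):=\log\Nm(\fa^{-1})+\sum_{\sigma:K\to\C}
\log\max(1,|\sigma a_1|,\dots,|\sigma a_n|).
\]
Most of the work lies in the following quantitative form of
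\cite[Lemma~7.1]{VWW}.

\begin{lemma}\label{field}
Under the hypotheses of Theorem~\ref{main}, there is an algebraic zero $a$ of
$I(S)$ with
\[
g(a)\ne0,\qquad m\le d^n,\qquad h(a)\ll\Delta,\qquad\log|\disc K|\ll\Delta.
\]
\end{lemma}

The proof has three steps. We first choose $a$ to be an isolated zero of $n$
polynomials of controlled size. We then bound its degree and height. This is
an instance of the arithmetic B\'ezout inequality (see \cite{KPS}), which we
prove directly with Canny's perturbed resultant \cite{Can}. Finally, we show
that monomials in $a$ of degree at most $n(d-1)$ span $K$, an interpolation
statement of the kind studied by Chardin and Philippon \cite{CP}. We use these
monomials in Silverman's discriminant estimate \cite{Sil84}, in place of
monomials of degree up to $m-1$. This is what saves a factor of about $d^n$.

\begin{proof}[Proof of Lemma~\ref{field}]
Write $Z(\cdot)$ for a zero set in $\C^n$. We use the following standard facts
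about degrees \cite{Hei}. The irreducible components of the zero set of any
family of polynomials of degree at most $d$ have total degree at most $d^n$.
An irreducible variety of degree $\delta$ is cut out by polynomials of degree
at most $\delta$. The graph over it of a polynomial of degree at most $e$,
where $e\ge1$, has degree at most $\delta e$. Linear projections do not
increase degrees.

\medskip\noindent\emph{Step 1: an isolated zero.} Let $\cF$ be a family
showing that $S$ has type $(d,H)$, and let $V$ be an irreducible component of
$Z(I(S))$. By minimality, $V$ is a component of $Z(\cF)$. The components of
$Z(I(S))$ are conjugate and $g\notin I(S)$, so $g$ does not vanish identically
on $V$. Choose a complex polynomial $g'$ of degree at most $d^n$ that vanishes
on all other components of $Z(\cF)$ but not identically on $V$. Put $G:=gg'$.

Let $r=\dim V$, and number the variables so that $x_1,\dots,x_r$ are
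algebraically independent on $V$. On $V$ there are irreducible relations
\[
P_j(x_1,\dots,x_r,x_j)=0\quad(j>r),\qquad P_0(x_1,\dots,x_r,G)=0,
\]
with $\deg P_j\le d^n$ for $j>r$ and $\deg P_0\le d^n(t+d^n)$. Since $G$ is
not identically zero on $V$, the polynomial $P_0(x_1,\dots,x_r,0)$ is
non-zero. Let $B(x_1,\dots,x_r)$ be its product with the leading coefficients
of the $P_j$ in $x_j$, for $j>r$. Then $\deg B\le3td^{2n}$, so there are
integers $0\le c_1,\dots,c_r\le3td^{2n}$ with $B(c)\ne0$.

The ring $\C[V][1/B]$ is a finite extension of $\C[x_1,\dots,x_r][1/B]$, so
the fiber of $V$ over $c$ is finite and non-empty. Let $a$ be a point of it.
Since $P_0(c,0)\ne0$, we have $G(a)\ne0$. Thus $g(a)\ne0$, and $a$ lies on no
other component of $Z(\cF)$. It follows that $a$ is an isolated zero of
$\cF':=\cF\cup\{x_i-c_i:i\le r\}$. In particular, $a$ is algebraic.

Choose a maximal linearly independent subset $F_1,\dots,F_M$ of $\cF'$, so
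that $M\le(d+1)^n$. We pick integer combinations $f_1,\dots,f_n$ of the $F_i$
such that all components of $Z(f_1,\dots,f_j)$ through $a$ have dimension
$n-j$. Suppose this has been done for some $j$ with $0\le j<n$. There are at
most $d^n$ such components, and none lies in $Z(\cF')$ because $a$ is
isolated. For each of them, the vectors $\lambda$ for which
$\sum\lambda_iF_i$ vanishes on it lie in a hyperplane. These hyperplanes
cannot cover $\{0,\dots,d^n\}^M$, and an uncovered point gives $f_{j+1}$.

In the end, $a$ is an isolated zero of integer polynomials $f_1,\dots,f_n$ of
degree at most $d$ and norm at most $H'$, where
\begin{equation}\label{Hprime}
\log H'\ll\log(d^nHt).
\end{equation}
Every conjugate of $a$ is also an isolated zero of these polynomials.

\medskip\noindent\emph{Step 2: degree and height.} Homogenize $f_i$ to a form
$f_i^h(x_0,\dots,x_n)$ of degree $d$, and consider the resultant
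\[
R(\tau,u):=\operatorname{Res}\bigl(x_1^d-\tau f_1^h,\ \dots,\
x_n^d-\tau f_n^h,\ u_0x_0+\dots+u_nx_n\bigr)\in\Z[\tau,u_0,\dots,u_n].
\]
It is homogeneous of degree $d^n$ in $u$, and has degree at most
$N:=nd^{n-1}$ in $\tau$ (see \cite[Chapter~3]{CLO}).

Let $|\tau|<1/H'$. At a common projective zero of the first $n$ forms, no
$x_i$ with $i\ge1$ can be a coordinate of largest modulus, since that would
give $|x_i|^d\le|\tau|H'|x_i|^d$. So all common zeros are affine points $\xi$
with $|\xi_i|<1$, and the Poisson formula gives
\[
R(\tau,u)=\rho(\tau)\prod_\xi(u_0+u_1\xi_1+\dots+u_n\xi_n),
\]
with $d^n$ factors counted with multiplicity. Here $\rho(\tau)$, the
coefficient of $u_0^{d^n}$ in $R$, has no zeros in $|\tau|<1/H'$, and
$\rho(0)=\pm1$. Hence $|\rho(\tau)|\le(3/2)^N$ on the circle
$|\tau|=1/(2H')$. Let $Q(u)\ne0$ be the leading coefficient of $R$ as a
polynomial in $\tau$. Cauchy's estimate on that circle gives
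\begin{equation}\label{Qbound}
|Q(u)|\le(3H')^N(n+1)^{d^n}\qquad\text{for }|u_0|=\dots=|u_n|=1.
\end{equation}

Now consider the $n$ equations $f_i(x)=\varepsilon x_i^d$ in
$(\varepsilon,x)\in\C^{n+1}$. A component of their zero set through $(0,a)$
has positive dimension. It does not lie in $\varepsilon=0$, because $a$ is
isolated. So there are solutions $(\varepsilon,\xi)$ with $\varepsilon\ne0$
tending to $(0,a)$. For these,
$R(1/\varepsilon,-\sum_{i\ge1}u_i\xi_i,u_1,\dots,u_n)=0$ for all
$u_1,\dots,u_n$. Multiplying by $\varepsilon^{\deg_\tau R}$ and passing to the
limit shows that $u_0+\sum u_ia_i$ divides $Q$.

Since $Q$ has integer coefficients, all $m$ conjugates of this linear form
divide it, and so $m\le d^n$. By Gauss's lemma,
\[
\Nm(\fa^{-1})\prod_\sigma(u_0+u_1\sigma a_1+\dots+u_n\sigma a_n)
\]
is a primitive integer polynomial, and it divides $Q$ in $\Z[u]$. The Mahler
measure is multiplicative. It is at least $1$ for a non-zero integer
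polynomial, at least the modulus of each coefficient for a linear form, and at
most the supremum on the unit torus. Thus \eqref{Qbound} and \eqref{Hprime}
give
\begin{equation}\label{height}
h(a)\le nd^{n-1}\log(3H')+d^n\log(n+1)\ll nd^n\log(d^nHt).
\end{equation}

\medskip\noindent\emph{Step 3: the discriminant.} Put $\nu:=n(d-1)$. Write
\[
f_i(y)-f_i(x)=\sum_jc_{ij}(x,y)(y_j-x_j),\qquad\deg c_{ij}\le d-1,
\]
and let $J(x,y):=\det(c_{ij})$, which has degree at most $\nu$. Let
$\mathcal A$ be the localization of $\C[y]/(f_1,\dots,f_n)$ at $a$. For any
common zero $b$ of the $f_i$ we have $f_i(y)=\sum_jc_{ij}(b,y)(y_j-b_j)$, so
Cramer's rule gives $J(b,y)(y_j-b_j)=0$ in $\mathcal A$ for all $j$. If
$b\ne a$, then some $y_j-b_j$ is a unit, and so $J(b,y)=0$ in $\mathcal A$.

On the other hand, $J(a,y)\ne0$ in $\mathcal A$. This is Wiebe's theorem (see
\cite[Section~2.3]{BH}): if $f_i=\sum_jc_{ij}\cdot(y_j-a_j)$, for
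$1\le i\le n$, have an isolated zero at $a$, then $\det(c_{ij})$ generates the
socle of the local algebra. Choose a linear functional $\Lambda$ on
$\mathcal A$ with $\Lambda(J(a,\cdot))=1$. Then $x\mapsto\Lambda(J(x,\cdot))$
is a polynomial of degree at most $\nu$ that equals $1$ at $a$ and vanishes at
the other conjugates of $a$.

The same argument applies to each conjugate. So evaluation at the $m$
conjugates maps the polynomials of degree at most $\nu$ onto $\C^m$. There are
therefore monomials $\mu_1,\dots,\mu_m$ of degree at most $\nu$ with
$\det(\sigma\mu_j(a))\ne0$. The numbers $\mu_j(a)$ span a subgroup of finite
index in $\fa^\nu$, because $1\in\fa$. Together with Hadamard's inequality,
this gives
\[
\Nm(\fa)^{2\nu}|\disc K|\le|\det(\sigma\mu_j(a))|^2\le
m^m\prod_\sigma\max(1,|\sigma a_1|,\dots,|\sigma a_n|)^{2\nu}.
\]
Hence $\log|\disc K|\le m\log m+2\nu h(a)$, which is $O(\Delta)$ by
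\eqref{height}.
\end{proof}

It remains to reduce the point $a$ modulo a prime ideal.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $a$ from Lemma~\ref{field}. Since $a$ is a zero of $I(S)$, the assignment
$s_i\mapsto a_i$ defines a ring homomorphism $\Z[S]\to K$. As
$g(a)\in\fa^t$, the ideal $\fb:=g(a)\fa^{-t-1}$ is the product of the non-zero
integral ideals $g(a)\fa^{-t}$ and $\fa^{-1}$. It satisfies
\[
\log\Nm\fb\le m\log\|g\|+(t+1)h(a)\ll d^n\log\|g\|+t\Delta.
\]
Let $\fp$ be a prime ideal of prime norm $p$ that does not divide $\fb$. Then
every $a_i$ is integral at $\fp$, and $g(a)$ is a unit at $\fp$. Reduction
modulo $\fp$ thus gives a ring homomorphism $\phi_p:\Z[S]\to\Fp$ that does not
kill the product of the elements of $L$. So $p$ is good. Since $m\le d^n$ and
$m+\log|\disc K|\ll\Delta$, both parts of the theorem follow from
Proposition~\ref{primes}.
\end{proof}

\begin{thebibliography}{99}\small

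\bibitem{AMS} N.~Alon, A.~Moitra and B.~Sudakov, Nearly complete graphs
decomposable into large induced matchings and their applications,
\emph{J. Eur. Math. Soc.} 15 (2013); arXiv:1111.0253.

\bibitem{AV} N.~Alon and V.~H.~Vu, Anti-Hadamard matrices, coin weighing,
threshold gates, and indecomposable hypergraphs, \emph{J. Combin. Theory
Ser.~A} 79 (1997).

\bibitem{BS} J.~A.~Baldwin and S.~Sivek, 3-manifold decision problems and
Riemann hypotheses, arXiv:2611.06705.

\bibitem{BFKM} J.~Bell, D.~Funk, B.~D.~Kim and D.~Mayhew, Effective versions
of two theorems of Rado, arXiv:1802.10262.

\bibitem{BB} J.~M.~Borwein and P.~B.~Borwein, A cubic counterpart of Jacobi's
identity and the AGM, \emph{Trans. Amer. Math. Soc.} 323 (1991).

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, Cambridge
University Press, 1993.

\bibitem{Can} J.~Canny, Generalised characteristic polynomials,
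\emph{J. Symbolic Comput.} 9 (1990).

\bibitem{CDV} W.~Castryck, T.~Decru and F.~Vercauteren, Radical isogenies,
\emph{ASIACRYPT 2020}.

\bibitem{CP} M.~Chardin and P.~Philippon, R\'egularit\'e et interpolation,
\emph{J. Algebraic Geom.} 8 (1999).

\bibitem{CLO} D.~Cox, J.~Little and D.~O'Shea, \emph{Using Algebraic
Geometry}, 2nd ed., Springer, 2005.

\bibitem{CT} Cureton and Thorner, preprint on the quasi-Riemann hypothesis for
Dedekind zeta functions (2026), Theorem~1.1, as quoted in \cite{BS,Liu}.

\bibitem{Fio} A.~Fiori, Lower bounds for the least prime in Chebotarev,
arXiv:1810.09566.

\bibitem{FSW} C.~Frei, E.~Sofos and M.~Widmer, Some applications of the
quasi-Riemann hypothesis to class groups and small generators of number
fields, arXiv:2610.18491.

\bibitem{Gro} C.~Grosu, $\Fp$ is locally like $\C$, arXiv:1303.2363.

\bibitem{Hei} J.~Heintz, Definability and fast quantifier elimination in
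algebraically closed fields, \emph{Theoret. Comput. Sci.} 24 (1983).

\bibitem{Koh} D.~Kohel, \emph{Endomorphism rings of elliptic curves over
finite fields}, Ph.D. thesis, Berkeley, 1996.

\bibitem{Koi} P.~Koiran, Hilbert's Nullstellensatz is in the polynomial
hierarchy, \emph{J. Complexity} 12 (1996).

\bibitem{KPS} T.~Krick, L.~M.~Pardo and M.~Sombra, Sharp estimates for the
arithmetic Nullstellensatz, \emph{Duke Math. J.} 109 (2001).

\bibitem{Kup} G.~Kuperberg, Knottedness is in NP, modulo GRH, arXiv:1112.0845.

\bibitem{LO} J.~C.~Lagarias and A.~M.~Odlyzko, Effective versions of the
Chebotarev density theorem, in \emph{Algebraic Number Fields}, Academic Press,
1977.

\bibitem{Liu} B.~Liu, Zero-free half-planes for Hecke $L$-functions over
number fields and Quasi-Riemann Hypothesis, arXiv:2610.26835.

\bibitem{OAI} OpenAI, The Quasi-Riemann Hypothesis: a zero-free half-plane
$\Re s>7/8$, preprint, September 2026.

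\bibitem{Roj} J.~M.~Rojas, Computing complex dimension faster and
deterministically, arXiv:math/0005028.

\bibitem{Sil84} J.~H.~Silverman, Lower bounds for height functions,
\emph{Duke Math. J.} 51 (1984).

\bibitem{Sil} J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves},
2nd ed., Springer, 2009.

\bibitem{VWW} V.~H.~Vu, M.~M.~Wood and P.~M.~Wood, Mapping incidences,
\emph{J. London Math. Soc.} 84 (2011).

\bibitem{ERH} \emph{An alternative proof of the extended Riemann hypothesis
for Dedekind zeta functions}, preprint, arXiv:2612.21460.

\end{thebibliography}
\end{document}
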